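\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\cale}{\mathcal E}
\newcommand{\calf}{\mathcal F}
\newcommand{\call}{\mathcal L}
\newcommand{\calo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\title[Thullen-type extension of semi-positive bundles]
{A Short Proof of Thullen-type Extension\\ for Nakano Semi-Positive Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a Nakano semi-positive bundle on a Thullen-type
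domain extends as a reflexive coherent sheaf, a result announced by Siu and
recently treated by Del\'ecluse and Ivashkovych. The extension is the second
dual of the sheaf of square integrable sections. The additional integrability
assertion of these authors is false as stated. We prove it outside an analytic
set of codimension at least two, and show that this is sharp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the Main Result}
Throughout, $X$ is a connected complex manifold of dimension $n\ge2$ and
$Y\subset X$ is a closed smooth hypersurface. We fix a \emph{Thullen-type
domain} $G$, that is, an open set with $X\setminus Y\subset G\subset X$ which
meets each connected component of $Y$. Let $(E,h)$ be a holomorphic hermitian
vector bundle of rank $r$ over $G$ and $\cale$ its sheaf of holomorphic
sections. For $U\subset X$ open put
\[
\call(U)=\Big\{s\in H^0(U\setminus Y,E):\
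\int_{K\setminus Y}|s|^2\,dV<\infty\ \text{ for all compact }K\subset U\Big\},
\]
where $dV$ is any smooth volume form on $X$. This defines a torsion free sheaf
of $\calo_X$-modules on the whole of $X$. Locally square integrable holomorphic
functions extend across hypersurfaces, and therefore $\call|_G=\cale$.

\begin{mainthm}\label{main}
Suppose that $(E,h)$ is Nakano semi-positive.

\smallskip\noindent
{\rm i)} The sheaf $\call$ is coherent. Hence $\wt\cale:=\call^{**}$ is a
reflexive coherent analytic sheaf on $X$ with a canonical isomorphism
$\wt\Phi:\wt\cale|_G\to\cale$.

\smallskip\noindent
{\rm ii)} The set $A:=\supp(\wt\cale/\call)$ is analytic, has codimension at
least two in $X$ and does not meet $G$. If $\tilde s$ is a section of
$\wt\cale$ over $G$, then $\wt\Phi(\tilde s)\in L^2(K\cap G,E)$ for every
compact $K\subset X\setminus A$.
\end{mainthm}

Shiffman \cite{Sh} extended semi-positive line bundles across analytic sets of
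codimension two. The existence of a reflexive extension in any rank was
announced by Siu \cite{Si1}, with a sketch in dimension two, and is the main
result of Del\'ecluse and Ivashkovych \cite[Theorem 1]{DI}. Part i) gives this
result in full. The theorem of \cite{DI} also asserts the integrability in ii)
for \emph{all} compact $K\subset X$. We do not prove that assertion, because it
is false.

\begin{exmp}\label{example}
Take $X=\cc^n$, $Y=\{z_n=0\}$, $G=\cc^n\setminus\{0\}$, and the trivial line
bundle with the metric $h=|z|^{-2n}$. This metric is smooth on $G$ and its
curvature is $iF_E=n\,i\partial\dbar\log|z|^2\ge0$. Whichever extension is
chosen, the constant section $1$ is the image of a section of $\wt\cale|_G$,
since $\wt\Phi$ is an isomorphism. But
\[
\int_{0<|z|\le1}|1|_h^2\,dV=\int_{0<|z|\le1}|z|^{-2n}\,dV=\infty .
\]
Here $\call$ is the ideal sheaf of the origin, $\wt\cale=\calo_X$ and
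$A=\{0\}$. This ideal sheaf also shows where the argument of
\cite[\S3.2, Step 4]{DI} fails: a torsion free sheaf need not be normal.
\end{exmp}

In fact, if $X$ is Stein, integrability fails at every point of $A$, see
Remark \ref{sharp}. So the set $A$ in ii) cannot be made smaller.

\subsection{Ingredients of the proof}
The argument has three parts.

\medskip\noindent{\bf 1.} Germs of $\call$ are approximated by sections over a
fixed polydisk, by means of the H\"ormander--Demailly theorem with Bombieri's
logarithmic weights \cite{Bo}. The use of $L^2$-estimates in this problem goes
back to \cite{Si1}.

\smallskip\noindent{\bf 2.} The sheaf $\call$ is coherent wherever $E$ has a
bounded, generically invertible morphism to the trivial bundle. This is Nadel's
argument for multiplier ideals \cite{Na}. Shentu and Zhao
\cite[Proposition 2.9]{SZ} adapted it to the sheaf $\call$ (twisted by the
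canonical bundle) under a similar hypothesis, which they call tameness.

\smallskip\noindent{\bf 3.} The new point is that this hypothesis propagates
along $Y$, see Lemma \ref{propagation}. The morphism is obtained by inverting a
matrix of $r$ sections by Cramer's rule. Thullen's theorem clears the
denominator, and the maximum principle gives the bound.

\smallskip
The theorems of H\"ormander--Demailly and of Thullen are used in \cite{DI} too,
the latter also for the degeneracy set of $r$ sections. Beyond them we need
only basic function theory and basic facts on coherent sheaves. We dispense
with the remaining tools of \cite{DI}: extension of meromorphic maps to
Grassmannians, Hironaka's resolution, Grauert's direct image theorem and
Royden's lemma. There is also nothing to glue, since $\call$ is defined
globally from the start.

\section{Sections of bundles with semi-positive curvature}

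\subsection{Nakano positivity and the dual bundle}
The Chern curvature $iF_E$ defines a hermitian form $\theta_E$ on
$TX\otimes E$, and $E$ is \emph{Nakano semi-positive} if $\theta_E\ge0$. In
this case $|\xi|^2$ is plurisubharmonic for every local holomorphic section
$\xi$ of $E^*$. Indeed, its Levi form on a tangent vector $v$ equals
\begin{equation}\label{levi}
|D_v\xi|^2+\theta_E(v\otimes e,v\otimes e)\ge0,
\end{equation}
where $D$ is the Chern connection of $E^*$ and $\xi=\langle\,\cdot\,,e\rangle_h$.

\subsection{The $\dbar$-equation}
We quote the following form of the H\"ormander--Demailly theorem.

\begin{thm}\label{HD}
Let $E$ be Nakano semi-positive over a bounded pseudoconvex domain
$\Omega\subset\cc^n$, and let $\varphi$ be smooth and plurisubharmonic on
$\Omega$. If $\alpha$ is a smooth $\dbar$-closed $E$-valued $(0,1)$-form with
$\int_\Omega|\alpha|^2e^{-\varphi}dV<\infty$, then $\alpha=\dbar u$ for a
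section $u$ with $\int_\Omega|u|^2e^{-\varphi}dV<\infty$.
\end{thm}

This is \cite[Th\'eor\`eme 4.1]{Dm1}, or \cite[Ch.\,VIII, Theorem 6.1]{Dm2},
for the euclidean metric on $\Omega$, the metric $e^{-\varphi-|z|^2}h$ on $E$
and the form $dz_1\wedge\dots\wedge dz_n\wedge\alpha$.

\subsection{Approximating germs by $L^2$-sections}
From now on $E$ is as in Theorem \ref{main}. By an \emph{adapted polydisk} we
mean a bounded coordinate polydisk $B\subset X$, centred at the origin of the
coordinates, with $B\cap Y=\{z_n=0\}$. Both $B\cap Y$ and $B\setminus Y$ are
connected.

Denote by $\mm_x$ the maximal ideal of $\calo_x$. Integrating the Taylor series
of a germ $f\in\calo_x$ over spheres one sees that, for an integer $k\ge0$,
\begin{equation}\label{order}
|f|^2\,|z-x|^{-2(n+k)}\ \text{ is integrable near }x
\quad\Longrightarrow\quad f\in\mm_x^{k+1}.
\end{equation}

\begin{lem}\label{approx}
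Let $B$ be an adapted polydisk, $x\in B$, $s\in\call_x$ and $k\ge0$. Then there
is $t\in\call(B)$ such that $|s-t|^2\,|z-x|^{-2(n+k)}$ is integrable near $x$.
In particular, $\call(B)$ spans the fibre $E_x$ for every $x\in B\setminus Y$.
\end{lem}

\begin{proof}
The domain $\Omega=\{z\in B: z_n\ne0,\ z_n\ne x_n\}$ is a product of plane
domains, so it is pseudoconvex. On $\Omega$ the function
$\varphi=2(n+k)\log|z-x|$ is smooth, plurisubharmonic and bounded above.
Represent $s$ on a neighbourhood $U\subset B$ of $x$ and choose
$\chi\in C_c^\infty(U)$ equal to $1$ near $x$. The form
$\alpha=\dbar(\chi s)=\dbar\chi\otimes s$ is square integrable and vanishes
near $x$. So Theorem \ref{HD} gives $u$ with $\dbar u=\alpha$ and
$\int_\Omega|u|^2e^{-\varphi}dV<\infty$.

The section $t=\chi s-u$ is holomorphic and square integrable on $\Omega$.
It therefore extends holomorphically to $B\setminus Y$, and $t\in\call(B)$.
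Near $x$ we have $s-t=u$, which proves the first assertion. If $x\notin Y$,
then $t(x)=s(x)$ by \eqref{order}, which proves the second.
\end{proof}

\section{Extension of the bundle}

\subsection{Extension of hypersurfaces and of upper bounds}
We shall use the following case of Thullen's theorem \cite{Th}, see \cite{RS}
for arbitrary dimension.

\begin{thm}\label{thullen}
Let $B$ be an adapted polydisk and $Z$ an analytic subset of $B\setminus Y$ of
pure codimension one. If the closure $\overline Z$ of $Z$ in $B$ omits a point
of $B\cap Y$, then $\overline Z$ is analytic in $B$.
\end{thm}

The next statement is due to Siu \cite{Si2}, see also \cite{CWW}. We include an
elementary proof.

\begin{lem}\label{psh}
Let $B$ be an adapted polydisk and $u$ a plurisubharmonic function on
$B\setminus Y$. If $u$ is bounded above near one point of $B\cap Y$, then it is
bounded above near every point of $B\cap Y$.
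\end{lem}

\begin{proof}
The set $W$ of points of $B\cap Y$ near which $u$ is bounded above is open in
$B\cap Y$, so it suffices to show that it is closed. Let $y\in B\cap Y$ lie in
its closure. Translate and dilate the coordinates so that $y=0$ and $B$
contains the polydisk of radius $6$. The unit polydisk $\Delta^n$ contains a
point $p=(p',0)\in W$.

Given $z=(z',z_n)\in\Delta^n\setminus Y$, take an integer $k\ge 1$ so large that
$R:=|z_n|^{-1/k}\le2$, and consider the analytic disk
\[
\gamma(\zeta)=\big(p'+\zeta(z'-p'),\ \zeta^kz_n\big),\qquad|\zeta|\le R .
\]
It lies in $B$ and meets $Y$ only at $\gamma(0)=p$. Its boundary lies in the
compact set $C=\{w:\ |w_1|,\dots,|w_{n-1}|\le5,\ |w_n|=1\}\subset B\setminus Y$.
The function $u\circ\gamma$ is subharmonic for $\zeta\neq0$ and bounded above
near $0$, so it extends subharmonically across $0$. By the maximum principle
$u(z)=u(\gamma(1))\le\max_Cu$. This bound does not depend on $z$, and so
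$y\in W$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, local part}
A holomorphic morphism $\Psi$ from $E$ to the trivial bundle with fibre $\cc^r$
is an $r$-tuple of holomorphic sections $\xi_j$ of $E^*$. Put
$|\Psi|^2=\sum_j|\xi_j|^2$. This function is plurisubharmonic by \eqref{levi}.

\begin{defi}
A point $y\in Y$ is \emph{tame} if for some neighbourhood $U$ of $y$ there is a
holomorphic morphism $\Psi:E|_{U\setminus Y}\to(U\setminus Y)\times\cc^r$ which
is invertible over a dense subset and for which $|\Psi|$ is bounded.
\end{defi}

Every point of $Y\cap G$ is tame, as a local trivialization of $E$ shows. If
$\Psi$ is as in the definition and $s$ is a local section of $\call|_U$, then
$|\Psi s|\le|\Psi|\,|s|$. So $\Psi s$ is locally square integrable and extends
holomorphically across $Y$. Thus $\Psi$ induces an injection of sheaves
\begin{equation}\label{embed}
\Psi:\call|_U\hookrightarrow\calo_U^{\,r}.
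\end{equation}

\smallskip\noindent{\sl Step 1. Coherence at tame points.}

\begin{lem}\label{coherence}
The sheaf $\call$ is coherent near every tame point.
\end{lem}

\begin{proof}
Shrink $U$ to an adapted polydisk $B$. Let $\calf\subset\Psi(\call|_B)$ be the
subsheaf generated by the sections $\Psi t$, $t\in\call(B)$. A subsheaf of
$\calo_B^{\,r}$ generated by any set of global sections is coherent, by the
strong Noetherian property \cite[Ch.\,II, \S3]{Dm2}. So $\calf$ is coherent.

Let $x\in B$, $s\in\call_x$, $k\ge0$, and take $t$ from Lemma \ref{approx}.
Since $|\Psi|$ is bounded, \eqref{order} gives
$\Psi s-\Psi t\in\mm_x^{k+1}\calo_x^{\,r}$. Hence
\[
\Psi s\in\bigcap_{k\ge0}\big(\calf_x+\mm_x^{k+1}\calo_x^{\,r}\big)=\calf_x ,
\]
by Krull's intersection theorem for the finitely generated module
$\calo_x^{\,r}/\calf_x$. Therefore $\Psi$ maps $\call|_B$ isomorphically onto
$\calf$.
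\end{proof}

\smallskip\noindent{\sl Step 2. Propagation of tameness.}

\begin{lem}\label{propagation}
Let $B$ be an adapted polydisk. If one point of $B\cap Y$ is tame, then all
points of $B\cap Y$ are tame.
\end{lem}

\begin{proof}
By Lemma \ref{approx} there are $s_1,\dots,s_r\in\call(B)$ such that the
section $\sigma=s_1\wedge\dots\wedge s_r$ of $\det E$ is not identically zero.
Let $Z\subset B\setminus Y$ be its zero set. The morphism
\[
S:(B\setminus Y)\times\cc^r\to E|_{B\setminus Y},\qquad
S(z,a)=\sum_j a_js_j(z),
\]
is invertible outside $Z$.

Let $U\subset B$ be a small polydisk around the tame point, and $\Psi_0$ a
morphism over $U\setminus Y$ as in the definition. By \eqref{embed} the
$r\times r$ matrix $M=\Psi_0S$ is holomorphic on all of $U$, and
$\det M\not\equiv0$. Write $\det M=z_n^mg$, where $m\ge0$ and $g\in\calo(U)$
does not vanish identically on $U\cap Y$. Fix $p\in U\cap Y$ with $g(p)\ne0$.
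Then $p\notin\overline Z$, and the matrix $z_n^mM^{-1}$ is holomorphic near
$p$.

By Theorem \ref{thullen} the set $\overline Z$ is analytic in $B$. Removing $Y$
from its irreducible components we get the irreducible components of $Z$.
Keeping the multiplicities, we thus extend the divisor of $\sigma$ to an
effective divisor on $B$. As $B$ is a polydisk, this is the divisor of some
$f\in\calo(B)$. Now set
\[
\Psi=z_n^m\,f\,S^{-1}.
\]
By Cramer's rule the $j$-th component of $\Psi v$ is
\[
z_n^m\,\frac f\sigma\cdot
s_1\wedge\dots\wedge s_{j-1}\wedge v\wedge s_{j+1}\wedge\dots\wedge s_r ,
\]
where $f/\sigma$ is a holomorphic section of $\det E^*$ over $B\setminus Y$. So
$\Psi$ is holomorphic on $B\setminus Y$, and it is invertible outside $Z$. Near
$p$ we have $\Psi=f\cdot(z_n^mM^{-1})\,\Psi_0$, which is bounded. By Lemma
\ref{psh} the plurisubharmonic function $|\Psi|^2$ is then bounded near every
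point of $B\cap Y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, global part}
Recall three standard facts, see \cite[Ch.\,V, \S5]{Ko}. A torsion free
coherent sheaf on a manifold is locally free outside an analytic set of
codimension at least two. It embeds into its second dual, which is coherent and
reflexive. Sections of a reflexive coherent sheaf extend across analytic sets
of codimension at least two.

\smallskip\noindent{\sl Proof of} i). By Lemma \ref{propagation} the set of
tame points is open and closed in $Y$. It contains $Y\cap G$, so it meets every
component of $Y$ and hence equals $Y$. By Lemma \ref{coherence} the sheaf
$\call$ is coherent on $X$. On $G$ it coincides with the locally free sheaf
$\cale$, which gives the isomorphism
$\wt\Phi:\call^{**}|_G=\cale^{**}\to\cale$.

\smallskip\noindent{\sl Proof of} ii). Let $\Sigma\subset Y\setminus G$ be the
analytic set where $\call$ is not locally free. It has codimension at least two
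in $X$. The set $A$ is analytic, being the support of a coherent sheaf, and
$A\subset\Sigma$.

Put $s=\wt\Phi(\tilde s)$, and let $T$ be the set of points of
$Y\setminus\Sigma$ near which $s$ is square integrable. Take any adapted
polydisk $B$ over which $\call$ has a basis $e_1,\dots,e_r$, and write
$s=\sum f_je_j$ with $f_j\in\calo(B\setminus Y)$. A point $y\in B\cap Y$ lies
in $T$ exactly when all $f_j$ extend holomorphically near $y$, that is, when
$\sum|f_j|^2$ is bounded near $y$. By Lemma \ref{psh} this holds for all
$y\in B\cap Y$ or for none. So $T$ is open and closed in $Y\setminus\Sigma$,
and it contains $Y\cap G$. Each component of $Y$ stays connected when a proper
analytic subset is removed, and therefore $T=Y\setminus\Sigma$.

Thus $s$ is a section of $\call$ over $X\setminus\Sigma$. It extends to a
section of the reflexive sheaf $\wt\cale$ over $X$. Since $\wt\cale=\call$
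outside $A$, we get $s\in\call(X\setminus A)$, which is the assertion. \qed

\begin{rema}\label{sharp}
Suppose that $X$ is Stein and $x\in A$. By Cartan's Theorem A some global
section $\tilde s$ of $\wt\cale$ has its germ at $x$ outside $\call_x$. Then
$\wt\Phi(\tilde s|_G)$ is not square integrable near $x$. Otherwise it would
define a germ in $\call_x$ which agrees with $\tilde s$ off $Y$, and hence
equals $\tilde s_x$ because $\wt\cale$ is torsion free. So for Stein $X$ the set
$A$ consists precisely of the points near which some holomorphic section of $E$
over $G$ is not square integrable. In particular, the integrability assertion
of \cite{DI} then holds if and only if $A$ is empty.
\end{rema}

\end{document}
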